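\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcor}[introtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bX}{\mathbf X}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fy}{\mathfrak y}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
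\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{The $L^2$-property for very good actions of reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kazhdan and Polishchuk conjectured that Schwartz half-densities on a stack over a local field are square integrable if the stack is very good in the sense of Beilinson and Drinfeld. We prove this in characteristic zero for all quotients of smooth affine varieties by reductive groups, and in particular for all linear actions of such groups. We also show that the implication fails for quasi-affine varieties.

The main step is an inequality between the weights of a very good representation and the roots of the group. It also shows that a gauge theory of cotangent type is good or ugly whenever the zero fiber of its moment map is irreducible of the expected dimension.
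\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a local field of characteristic zero, and let $\bG$ be a reductive $F$-group acting on a smooth $F$-variety $\bX$. The group $G=\bG(F)$ acts unitarily on half-densities on $X=\bX(F)$. We say that the action has the \emph{$L^2$-property} if
\begin{equation}\label{eq:L2}
\int_G\langle g\phi,\phi\rangle\,dg<\infty
\end{equation}
for every continuous compactly supported half-density $\phi\ge0$ on $X$. When the generic stabilizers are finite, integration along the orbits turns $\phi$ into a half-density on the orbit space, and \eqref{eq:L2} is the square of its $L^2$-norm (see Lemma \ref{lem:CS}).

Kazhdan and Polishchuk \cite{KP} introduced the $L^2$-norm of Schwartz half-densities on algebraic stacks over non-Archimedean fields, in connection with the analytic Langlands correspondence. They proved that it is finite for $\mathrm{PGL}_2$-bundles on $\mathbb P^1$ with parabolic structures at three or more points. On the evidence of examples of linear actions, they conjectured \cite[Conjecture B]{KP} that the $L^2$-property follows from a dimension condition of Beilinson and Drinfeld \cite{BD}. The stack $[\bX/\bG]$, or the action, is called \emph{very good} if
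$$\codim\{x\in\bX\mid\dim\bG_x=d\}>d\qquad\text{for all }d\ge1.$$

Our first result proves this implication for the quotients that arise in geometric invariant theory.

\begin{introtheorem}[See \S\ref{sec:L2}]\label{thm:A}
Assume that $\bX$ is covered by $\bG$-stable affine open subsets. If the action is very good, then it has the $L^2$-property.
\end{introtheorem}

The assumptions are preserved under twisting by a $\bG$-torsor, so the theorem accounts for all the $F$-points of $[\bX/\bG]$. The assumption on the covering cannot be dropped.

\begin{introtheorem}[See Appendix \ref{app:ex} for a more precise result]\label{thm:B}
Let $F$ be non-Archimedean. There is a very good action of $\SL_2$ on a smooth quasi-affine $F$-variety that does not have the $L^2$-property.
\end{introtheorem}

We deduce Theorem \ref{thm:A} from an algebraic statement.

\begin{introtheorem}[See \S\ref{sec:ineq}]\label{thm:C}
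Let $V$ be a very good representation of a connected reductive group over an algebraically closed field of characteristic zero. Then every non-zero real cocharacter $\lambda$ of a maximal torus satisfies
$$\sum_\chi|\chi(\lambda)|>\sum_\alpha|\alpha(\lambda)|,$$
where $\chi$ runs over the weights of $V$, with multiplicities, and $\alpha$ runs over all the roots.
\end{introtheorem}

Benoist and Kobayashi showed that inequalities of this kind govern the integrability of the matrix coefficients of $L^2(V)$ \cite{BK15}, and studied their relation to generic stabilizers \cite{BK21}. Similar conditions, phrased in terms of zonotopes, were related to stability by \v Spenko and Van den Bergh \cite{SVdB}. However, no assumption on the generic orbit suffices for Theorem \ref{thm:C}. For $\SL_n$ acting on $n$ copies of its standard representation the generic orbit is closed and free, while at $\lambda=(1,0,\dots,0,-1)$ the two sums are $2n$ and $4n-4$. The converse of Theorem \ref{thm:C} fails already for the standard action of $\mathbb G_m$ on a line.

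The difference of the two sums is the exponent $2\Delta(\lambda)$ in the monopole formula of \cite{CHZ}, which computes the Hilbert series of the Coulomb branch \cite{Nak,BFN}. The gauge theory attached to $V\oplus V^*$ is called \emph{good or ugly} if $2\Delta(\lambda)\ge1$ for all cocharacters $\lambda\neq0$, and \emph{good} if $2\Delta(\lambda)\ge2$ for all of them \cite{GW}. On the other hand, very good representations are known in invariant theory as $1$-modular ones, and are characterized by their moment maps (see e.g.\ \cite{HSS}). We obtain:

\begin{introcor}[See \S\ref{sec:ineq}]\label{cor:D}
Let $V$ be a representation of a connected complex reductive group $G$, with moment map $\mu\colon V\oplus V^*\to\fg^*$. If $\mu^{-1}(0)$ is irreducible of dimension $2\dim V-\dim G$, then the associated gauge theory is good or ugly. If in addition $G$ is semisimple, then the theory is good.
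\end{introcor}

For quivers, the two kinds of conditions can be compared through Crawley-Boevey's numerical criteria for the moment map \cite{CB}; cf.\ \cite{Nak}.

The proof of Theorem \ref{thm:C} does not classify representations. If the inequality fails, we pass from $\lambda$ to $-\lambda$ by reflections in Kostant's cascade and count the weights that change sign. This shows that a certain torus acts on $V$ with few non-zero weights. A descent along cosets in that torus then shows that the inequality fails on a whole $3$-dimensional subspace. Finally, the cascade can be built up two roots at a time, which leaves no room for such a subspace. The types $F_4,E_6,E_7,E_8$ need a separate estimate.

We do not treat fields of positive characteristic. Nor does Theorem \ref{thm:A} apply to the stack of all bundles on a curve, which is not of the form considered here.

\subsection{Structure of the paper}
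In \S\ref{sec:prel} we collect what we need about very good representations and the cascade. In \S\ref{sec:sign} we count the sign changes, and in \S\ref{sec:desc} we carry out the descent. In \S\ref{sec:ineq} we prove Theorem \ref{thm:C} and Corollary \ref{cor:D}. In \S\ref{sec:L2} we deduce Theorem \ref{thm:A}. Appendix \ref{app:exc} contains the estimate for the exceptional groups, and Appendix \ref{app:ex} contains the proof of Theorem \ref{thm:B}.

\section{Preliminaries}\label{sec:prel}

In \S\S\ref{sec:prel}--\ref{sec:ineq} and in Appendix \ref{app:exc}, $G$ is a connected reductive group over an algebraically closed field $k$ of characteristic zero, $\fg$ is its Lie algebra, and $V$ is a finite-dimensional representation of $G$.

\begin{notation}
Fix a maximal torus $T\subset G$.
\begin{itemize}
\item $\Phi\supset\Phi^+$ are the roots and a set of positive roots, $2\rho$ is the sum of $\Phi^+$, $W$ is the Weyl group, and $w_0$ is its longest element.
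\item $\ft=X_*(T)\otimes\R$. For a representation $U$ and $\lambda\in\ft$ we put $|\lambda|_U=\sum_\chi|\chi(\lambda)|$, summed over the weights of $U$. Weights are always counted with multiplicities.
\item $D(\lambda)=|\lambda|_V-|\lambda|_\fg$.
\item A \emph{coset} is a translate in $T$ of a subtorus. For a coset $Y$ we put
$$\delta(Y)=\codim V^Y-\codim\fg^Y,$$
where $V^Y$ and $\fg^Y$ are the subspaces fixed by all elements of $Y$.
\end{itemize}
\end{notation}

The function $|\cdot|_U$ is a $W$-invariant seminorm. We have $|\lambda|_\fg\ge4\rho(\lambda)$, with equality exactly when $\lambda$ is dominant. We say that $D$ is \emph{positive} on a subspace of $\ft$ if it is positive at all non-zero points of that subspace.

\subsection{Very good representations}
Stratifying $V$ by the dimension of the stabilizer shows that $V$ is very good if and only if
\begin{equation}\label{eq:vg}
\dim\{(x,v)\in\fg\times V\mid x\ne0,\ xv=0\}<\dim V.
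\end{equation}
So the property passes to closed subgroups of $G$. It is not affected by isogenies, or by adding or removing trivial summands.

\begin{lemma}\label{lem:vg}
Let $V$ be very good. Then:
\begin{enumerate}
\item\label{vg:1} $|\lambda|_V>0$ for all non-zero $\lambda\in\ft$.
\item\label{vg:2} $\rk(x|V)>\rk(x|\fg)$ for all non-zero $x\in\fg$.
\item\label{vg:3} $\delta(Y)>\dim Y$ for all cosets $Y$ of positive dimension.
\end{enumerate}
\end{lemma}

\begin{proof}
The generic stabilizer is finite, so the weights span $\ft^*$. This gives \eqref{vg:1}. For \eqref{vg:2}, the part of the set in \eqref{eq:vg} that lies over the adjoint orbit of $x$ has dimension $\rk(x|\fg)+\dim V-\rk(x|V)$.

For \eqref{vg:3}, note that the set
$$\Sigma=\{(g,v)\in G\times V\mid gv=v,\ \dim G_v>0\}$$
also has dimension less than $\dim V$. Let $Y^\circ\subset Y$ be the dense open set of those $y$ with $V^y=V^Y$ and $\fg^y=\fg^Y$. A conjugacy class meets $T$ in a finite set, so the conjugates of elements of $Y^\circ$ form a set of dimension $\dim Y+\codim\fg^Y$. Every vector of $V^Y$ is fixed by the torus $YY^{-1}$. Hence the fiber of $\Sigma$ over each of these conjugates has dimension $\dim V^Y$, and
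$\dim Y+\codim\fg^Y+\dim V^Y<\dim V$.
\end{proof}

\subsection{Kostant's cascade}
The \emph{cascade} $\cB\subset\Phi^+$ is defined recursively. For each irreducible component of $\Phi$, put its highest root $\beta$ in $\cB$ and call the component $\Phi_\beta$. The roots of $\Phi_\beta$ orthogonal to $\beta$ form a root system generated by simple roots, and we repeat the procedure with it. We say that $\beta$ is \emph{above} $\gamma$ if $\Phi_\beta\supset\Phi_\gamma$. Put $\Gamma_\beta=\{\alpha\in\Phi_\beta\mid\alpha(\beta^\vee)>0\}$.

\begin{proposition}[See \cite{Jos,Kos}]\label{prop:casc}
$ $
\begin{enumerate}
\item\label{c:1} The roots in $\cB$ are pairwise strongly orthogonal, and $w_0=\prod_{\beta\in\cB}s_\beta$.
\item\label{c:2} $\Phi^+$ is the disjoint union of the sets $\Gamma_\beta$, and $2\rho(\beta^\vee)=|\Gamma_\beta|+1$.
\item\label{c:3} If $\beta,\gamma\in\cB$, $\alpha\in\Gamma_\gamma$ and $\alpha(\beta^\vee)\ne0$, then $\gamma$ is above $\beta$.
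\item\label{c:4} If $\beta$ is above $\gamma$ and $\lambda$ is dominant, then $\beta(\lambda)\ge\gamma(\lambda)\ge0$.
\end{enumerate}
\end{proposition}

The formula in \eqref{c:2} holds because $\Phi_\beta$ is generated by simple roots and $\alpha(\beta^\vee)=1$ for all $\alpha\in\Gamma_\beta\setminus\{\beta\}$. Statements \eqref{c:3} and \eqref{c:4} are immediate from the construction.

\begin{notation}
A subset $J\subset\cB$ is \emph{upper} if it contains every element of $\cB$ that is above one of its elements. For such $J$:
\begin{itemize}
\item $\fa_J\subset\ft$ is the span of the $\beta^\vee$ with $\beta\in J$, and $A_J\subset T$ is the corresponding subtorus;
\item $\fs_J=\bigoplus_{\beta\in J}\fsl_2(\beta)\subset\fg$ is the sum of the commuting root subalgebras;
\item $h_J=\sum_{\beta\in J}\beta^\vee$ and $e_J=\sum_{\beta\in J}e_\beta$, where the $e_\beta$ are fixed non-zero root vectors.
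\end{itemize}
\end{notation}

\begin{lemma}\label{lem:upper}
Let $J$ be upper. Then:
\begin{enumerate}
\item\label{u:1} $\codim\fg^{A_J}=4\rho(h_J)-2|J|$.
\item\label{u:2} $\rk(e_J|\fg)\ge2\rho(h_J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition \ref{prop:casc}(\ref{c:2},\ref{c:3}), the positive roots that do not vanish on $\fa_J$ are those in $\bigcup_{\beta\in J}\Gamma_\beta$. Their number is $2\rho(h_J)-|J|$, which proves \eqref{u:1}.

Let $U$ be an irreducible $\fs_J$-module on which some $\fsl_2(\beta)$ acts non-trivially. Since $e_\beta$ lies in the closure of the $A_J$-orbit of $e_J$, we have $\rk(e_J|U)\ge\rk(e_\beta|U)\ge\frac12\dim U$. By \eqref{u:1}, the non-trivial summands of $\fg/\fs_J$ have total dimension at least $4\rho(h_J)-4|J|$. The rank of $e_J$ on $\fs_J$ is $2|J|$, and \eqref{u:2} follows.
\end{proof}

\begin{defn}
An upper set $K$ is \emph{saturated} if every element of $\fa_K$ is $W$-conjugate to a dominant element of $\fa_K$.
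\end{defn}

\begin{lemma}\label{lem:sym}
The set $\cB$ is saturated. If $V$ is very good and $D$ is positive on $\fa_\cB$, then $D$ is positive on $\ft$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:casc}\eqref{c:1}, $\fa_\cB$ is the $(-1)$-eigenspace of $w_0$. An element of it is conjugate to its negative, so its dominant conjugate $\lambda$ satisfies $-w_0\lambda=\lambda$. This is the first assertion.

For the second, it suffices to consider a dominant $\lambda\ne0$. If all roots vanish on $\lambda$, then $D(\lambda)>0$ by Lemma \ref{lem:vg}\eqref{vg:1}. Otherwise $\lambda'=\lambda-w_0\lambda$ is a non-zero dominant element of $\fa_\cB$, with $|\lambda'|_\fg=2|\lambda|_\fg$ and $|\lambda'|_V\le2|\lambda|_V$. Thus $2D(\lambda)\ge D(\lambda')>0$.
\end{proof}

\section{Counting sign changes}\label{sec:sign}

In this section we turn a failure of the weight inequality into an upper bound on the number of weights.

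\begin{proposition}\label{prop:sign}
Let $V$ be very good and let $K$ be saturated. If $D$ is not positive on $\fa_K$, then there is a non-empty upper set $J\subset K$ with $\delta(A_J)<2|J|$.
\end{proposition}

We need a lemma on representations of a product of copies of $\fsl_2$. Fix a non-empty upper set $J$ and an element $\lambda=\sum_{\beta\in J}a_\beta\beta^\vee$ with all $a_\beta>0$. We regard the weights of an $\fs_J$-module as elements of $\fa_J^*$, and write $\chi_\beta=\chi(\beta^\vee)$. The reflection $s_\beta$ changes the sign of the coordinate $\chi_\beta$ and fixes the others.

\begin{defn}
A \emph{sign function} for $\lambda$ is a real function $\eps$ on the set of weights of an $\fs_J$-module such that
$$\eps(-\chi)=-\eps(\chi),\qquad\eps(\chi)=\sgn\chi(\lambda)\ \text{ if }\chi(\lambda)\ne0,\qquad|\eps(\chi)|<1\ \text{ if }\chi(\lambda)=0.$$
\end{defn}

\begin{lemma}\label{lem:flip}
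Let $U$ be an irreducible finite-dimensional $\fs_J$-module with a sign function $\eps$, and let $n(U)$ be the number of its non-zero weights. Then
$$\sum_\chi\eps(\chi)\chi(h_J)\ge n(U).$$
If equality holds, and $I$ is the set of $\beta\in J$ for which $a_\beta$ is maximal, then
\begin{equation}\label{eq:rank}
\rk(e_I|U)=\frac12\sum_\chi\eps(\chi)\chi(h_I),
\end{equation}
where $e_I=\sum_{\beta\in I}e_\beta$ and $h_I=\sum_{\beta\in I}\beta^\vee$.
\end{lemma}

\begin{proof}
Write $U=\bigotimes_{\beta\in J}\Sym^{m_\beta}k^2$.

\smallskip\noindent\emph{Step 1. The inequality.}
Order $J$ in any way. Applying the reflections $s_\beta$ in this order gives a path of weights from $\chi$ to $-\chi$. Let $\var(\chi)$ be the total variation of $\eps$ along this path.

If $\chi\ne0$, some step of the path changes the value at $\lambda$. So $\eps$ takes a value $\eta=\pm1$ on the path, and
$$\var(\chi)\ge|\eps(\chi)-\eta|+|\eta+\eps(\chi)|=2.$$
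If $\chi_\beta>0$, then $\chi(\lambda)>(s_\beta\chi)(\lambda)$, and therefore $\eps(\chi)\ge\eps(s_\beta\chi)$. Hence
\begin{align*}
\sum_\chi\eps(\chi)\chi(h_J)&=\frac12\sum_{\beta\in J}\sum_\chi|\chi_\beta|\cdot|\eps(\chi)-\eps(s_\beta\chi)|\\
&\ge\frac12\sum_{\beta\in J}\sum_\chi|\eps(\chi)-\eps(s_\beta\chi)|=\frac12\sum_\chi\var(\chi)\ge n(U).
\end{align*}
From now on assume that equality holds. Then:
\begin{enumerate}
\item[(a)] $\eps(\chi)=\eps(s_\beta\chi)$ whenever $|\chi_\beta|\ge2$;
\item[(b)] $\var(\chi)=2$ for every $\chi\ne0$ and every ordering of $J$.
\end{enumerate}
If $m_\beta=0$ for all $\beta\in I$, both sides of \eqref{eq:rank} vanish. So fix $\beta\in I$ with $m_\beta\ge1$, and put $a=a_\beta$. Write the weights of $U$ as pairs $(x,\psi)$, where $x=\chi_\beta$ and $\psi$ is a weight of $U'=\bigotimes_{\gamma\ne\beta}\Sym^{m_\gamma}k^2$. The value of $(x,\psi)$ at $\lambda$ is $xa+\psi(\lambda)$.

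\smallskip\noindent\emph{Step 2. Proof that $m_\beta=1$.}
There is a weight $\psi$ of $U'$ with $|\psi(\lambda)|\le a$. Indeed, take all coordinates in $\{0,\pm1\}$, and choose the signs one at a time, opposite to the sign of the sum accumulated so far. This works because $a_\gamma\le a$ for all $\gamma$. If $m_\beta\ge2$, then $\eps(m_\beta,\psi)=1$ and $\eps(-m_\beta,\psi)=-1$, which contradicts (a).

Let $\psi^+$ be the highest weight of $U'$, and put $R=\psi^+(\lambda)$.

\smallskip\noindent\emph{Step 3. The case $R<a$.}
Here $m_\gamma=0$ for all $\gamma\in I\setminus\{\beta\}$, and $\eps(x,\psi)=x$. Both sides of \eqref{eq:rank} equal $\frac12\dim U$.

\smallskip\noindent\emph{Step 4. The case $R\ge a$.}
Put $\chi=(-1,\psi^+)$ and $\eps_0=\eps(\chi)$, so that $\eps_0>-1$. Starting from $\chi$, apply first the reflections $s_\gamma$ with $m_\gamma\ge2$, and then those with $m_\gamma=1$ and $\gamma\ne\beta$. Write $(-1,\psi)$ for the current weight.

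By (a), the reflections of the first kind do not change $\eps$, so they preserve the inequality $\psi(\lambda)\ge a$. At the end, $\psi(\lambda)=-R<a$. Stop after the first reflection $s_\gamma$ that gives $\psi(\lambda)<a$. It has $m_\gamma=1$, so it lowers $\psi(\lambda)$ by $2a_\gamma\le2a$. Thus $-a\le\psi(\lambda)<a$, which means that $\eps(-1,\psi)=-1$ and $\eps_1:=\eps(1,\psi)>-1$.

Now apply $s_\beta$, and then all the remaining reflections. Along the resulting path $\eps$ takes the values $\eps_0,-1,\eps_1,-\eps_0$ in this order. By (b),
$$2\ge(1+\eps_0)+(1+\eps_1)+|\eps_0+\eps_1|.$$
Hence $\eps_0+\eps_1\le0$, so neither $\eps_0$ nor $\eps_1$ equals $1$. Therefore $R=a$ and $\psi(\lambda)=-a$. The second equality forces $a_\gamma=a$. The first then shows that $U'$ is the standard representation of $\fsl_2(\gamma)$. So $U=k^2\otimes k^2$ with $\beta,\gamma\in I$, and both sides of \eqref{eq:rank} equal $2$.
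\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sign}]
$ $

\noindent\emph{Step 1. Choice of $\lambda$.}
Let $t$ be the minimum of $|\nu|_V/|\nu|_\fg$ over non-zero $\nu\in\fa_K$. By the assumption and Lemma \ref{lem:vg}\eqref{vg:1}, $0<t\le1$. We have
\begin{equation}\label{eq:t}
|\nu|_V\ge t|\nu|_\fg\ge4t\rho(\nu)\qquad\text{for }\nu\in\fa_K.
\end{equation}
Since $K$ is saturated, both inequalities are equalities for some $\nu\ne0$.

Consider the polytope
$$Z=\Big\{\sum_\chi\eps_\chi\,\chi|_{\fa_K}\ \Big|\ -1\le\eps_\chi\le1\Big\}\subset\fa_K^*,$$
where $\chi$ runs over the weights of $V$. Its support function is $|\cdot|_V$. Hence the point $p=4t\rho|_{\fa_K}$ lies on a proper face of $Z$. Let $Z'$ be the face that contains $p$ in its relative interior, and choose a non-zero $\lambda\in\fa_K$ whose maximum on $Z$ is attained exactly on $Z'$. Then $|\lambda|_V=4t\rho(\lambda)$, so \eqref{eq:t} shows that $\lambda$ is dominant.

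Put $J=\{\beta\in\cB\mid\beta(\lambda)>0\}$. By orthogonality $J\subset K$ and $\lambda=\sum_{\beta\in J}a_\beta\beta^\vee$, with $a_\beta=\beta(\lambda)/2>0$. By Proposition \ref{prop:casc}\eqref{c:4}, both $J$ and the set $I$ of Lemma \ref{lem:flip} are upper. They are non-empty.

\smallskip\noindent\emph{Step 2. Choice of the sign function.}
The face $Z'$ is the image of the face of the cube on which $\eps_\chi=\sgn\chi(\lambda)$ for all $\chi$ with $\chi(\lambda)\ne0$. A linear map sends the relative interior of a polytope onto the relative interior of its image. So $p=\sum\eps_\chi\chi|_{\fa_K}$ for a point of this face with $|\eps_\chi|<1$ whenever $\chi(\lambda)=0$.

Restrict this identity to $\fa_J$, and average the coefficients of weights that have the same restriction. This gives a function $\eps$ on the restricted weights. The multiset of restricted weights is stable under $\prod_{\beta\in J}s_\beta=-1$, so we may replace $\eps$ by its odd part. We obtain a sign function on $V$ with
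\begin{equation}\label{eq:eps}
\sum_\chi\eps(\chi)\chi=4t\rho\quad\text{on }\fa_J.
\end{equation}

\smallskip\noindent\emph{Step 3. The count.}
Sum Lemma \ref{lem:flip} over the irreducible $\fs_J$-summands of $V$. By \eqref{eq:eps} and Lemma \ref{lem:upper}\eqref{u:1},
$$\codim V^{A_J}\le4t\rho(h_J)\le4\rho(h_J)=\codim\fg^{A_J}+2|J|.$$
Thus $\delta(A_J)\le2|J|$. If equality held, it would hold in Lemma \ref{lem:flip} for every summand. Then \eqref{eq:rank}, \eqref{eq:eps} and Lemma \ref{lem:upper}\eqref{u:2} would give
$$\rk(e_I|V)=2t\rho(h_I)\le\rk(e_I|\fg),$$
contrary to Lemma \ref{lem:vg}\eqref{vg:2}.
\end{proof}

\section{Descent along cosets}\label{sec:desc}

Here we go in the opposite direction, from the number of weights back to the function $D$.

\begin{proposition}\label{prop:desc}
Let $V$ be very good, and let $J$ be a non-empty upper set with $\delta(A_J)<2|J|$. Then $\fa_J$ contains a $3$-dimensional subspace on which $D\le0$.
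\end{proposition}

We use the following lemma. It is an elementary form of a principle familiar from the residue calculus on tori (cf.\ \cite{SV}): a non-zero rational function that decays at infinity must have a pole.

\begin{lemma}\label{lem:pole}
Let $Y$ be a translate of a subtorus $A\subset T$. If $D(\nu)>0$ for some $\nu\in X_*(A)$, then there is a coset $Y'\subset Y$ of codimension one with $\delta(Y')<\delta(Y)$.
\end{lemma}

\begin{proof}
Consider the hypersurfaces $\{y\in Y\mid\xi(y)=1\}$, where $\xi$ is a weight of $V$ or a root, and $\xi$ is not constant on $Y$. Let $\cH$ be the finite set of their irreducible components. These are cosets of codimension one in $Y$. The intersection of two distinct members of $\cH$ has codimension at least two. So we can choose $y\in Y$, outside all members of $\cH$, such that the curve $y_z=y\,\nu(z)$, $z\in k^\times$, avoids all these intersections.

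If $y_z$ lies in no member of $\cH$, then $\delta(\{y_z\})=\delta(Y)$. Otherwise it lies in exactly one member $Y'$, and $\delta(\{y_z\})=\delta(Y')$.

If $\xi$ is not identically $1$ on $Y$, then the equation $\xi(y_z)=1$ has exactly $|\xi(\nu)|$ solutions $z$. If $\xi$ is identically $1$ on $Y$, then $\xi(\nu)=0$. Adding over the weights and subtracting over the roots, we get
$$\sum_{z\in k^\times}\big(\delta(Y)-\delta(\{y_z\})\big)=D(\nu)>0.$$
So some term of the sum is positive.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:desc}]
The element $\prod_{\beta\in J}s_\beta$ acts on $A_J$ by inversion. Hence the non-trivial characters of $A_J$ occur in $V$ and in $\fg$ in mutually inverse pairs. It follows that $\delta(Y)$ is even for every coset $Y\subset A_J$.

Among the cosets $Y\subset A_J$ of positive dimension with $\delta(Y)<2\dim Y$, choose one of minimal dimension. There is at least one, namely $A_J$. By Lemma \ref{lem:vg}\eqref{vg:3}, the even number $\delta(Y)$ lies strictly between $\dim Y$ and $2\dim Y$. Thus $\dim Y\ge3$.

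Let $A$ be the subtorus of which $Y$ is a translate. If $D(\nu)>0$ for some $\nu\in X_*(A)$, then Lemma \ref{lem:pole} gives a coset $Y'$ with
$$\delta(Y')\le\delta(Y)-2<2\dim Y',$$
contrary to minimality. So $D\le0$ on $X_*(A)$. By homogeneity and continuity, $D\le0$ on $X_*(A)\otimes\R$.
\end{proof}

Propositions \ref{prop:sign} and \ref{prop:desc} together give:

\begin{cor}\label{cor:three}
Let $V$ be very good and let $K$ be saturated. Then either $D$ is positive on $\fa_K$, or $D\le0$ on a $3$-dimensional subspace of $\fa_K$.
\end{cor}

\section{The weight inequality}\label{sec:ineq}

We now prove Theorem \ref{thm:C}, which states that $D$ is positive on $\ft$ when $V$ is very good. Call a simple group \emph{large exceptional} if it has type $F_4$, $E_6$, $E_7$ or $E_8$. Products of such groups are treated in Proposition \ref{prop:exc}, whose proof uses only the previous sections. For the other types we have the following lemma.

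\begin{lemma}\label{lem:chain}
Let $G$ be simple and not large exceptional. Then there is a chain of saturated sets from $\emptyset$ to $\cB$ in which each step adds at most two roots.
\end{lemma}

\begin{proof}
In type $G_2$ the cascade has two elements. In the classical types we use the standard coordinates $\epsilon_j$ of \cite{Bou} and take the following sets $K_i$.
\begin{itemize}
\item Type $A_{n-1}$: $K_i=\{\epsilon_j-\epsilon_{n+1-j}\mid j\le i\}$ for $2i\le n$. The space $\fa_{K_i}$ consists of the vectors $(x_1,\dots,x_i,0,\dots,0,-x_i,\dots,-x_1)$.
\item Type $C_n$: $K_i=\{2\epsilon_j\mid j\le i\}$ for $i\le n$. The space $\fa_{K_i}$ is spanned by the first $i$ coordinate vectors.
\item Types $B_n$ and $D_n$: $K_i=\{\epsilon_{2j-1}\pm\epsilon_{2j}\mid j\le i\}$ for $2i\le n$. The space $\fa_{K_i}$ is spanned by the first $2i$ coordinate vectors. In type $B_n$ with $n$ odd, a last step adds $\epsilon_n$.
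\end{itemize}
These sets are upper, and the last one is $\cB$. The description of $W$ by permutations and sign changes shows that the dominant conjugate of an element of $\fa_{K_i}$ lies in $\fa_{K_i}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $E\subset G$ be the product of the large exceptional simple factors, and let $K_0\subset\cB$ be its cascade. The restriction of $V$ to $E$ is very good, so $D$ is positive on $\fa_{K_0}$ by Proposition \ref{prop:exc}.

A union of saturated sets taken from distinct simple factors is saturated. Applying Lemma \ref{lem:chain} to the remaining factors one after another, we get saturated sets
$$K_0\subset K_1\subset\dots\subset K_m=\cB,\qquad|K_i\setminus K_{i-1}|\le2.$$
Every $3$-dimensional subspace of $\fa_{K_i}$ meets $\fa_{K_{i-1}}$ non-trivially. So, by Corollary \ref{cor:three}, positivity of $D$ on $\fa_{K_{i-1}}$ implies positivity on $\fa_{K_i}$. By induction $D$ is positive on $\fa_\cB$, and by Lemma \ref{lem:sym} it is positive on $\ft$.
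\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
Let $V_d=\{v\mid\dim G_v=d\}$. The part of $\mu^{-1}(0)$ over $V_d$ is a vector bundle over $V_d$, of total dimension
$$(2\dim V-\dim G)+d-\codim V_d.$$
The part over the dense stratum is open and non-empty, hence dense by irreducibility. So the dense stratum is $V_0$, and all other parts have smaller dimension. This says that $V$ is very good.

By Theorem \ref{thm:C}, $2\Delta(\lambda)=D(\lambda)$ is a positive integer for every cocharacter $\lambda\ne0$. If $G$ is semisimple, then $\sum_\chi\chi(\lambda)=0$, so $D(\lambda)$ is even.
\end{proof}

\section{The $L^2$-property}\label{sec:L2}

In this section we prove Theorem \ref{thm:A}. We return to the notation of the introduction. For a unimodular group $G$ acting on an $F$-analytic manifold, and non-negative half-densities $\phi,\psi$, put
$$O(\phi)=\int_Gg\phi\,dg,\qquad B_G(\phi,\psi)=\int_G\langle g\phi,\psi\rangle\,dg.$$
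Infinite values are allowed. The $L^2$-property says that $B_G(\phi,\phi)<\infty$ for all continuous compactly supported $\phi\ge0$. It implies that $B_G(\phi,\psi)<\infty$ for any two such half-densities, since both are bounded by $\phi+\psi$. Hence it can be checked on an open subgroup of finite index.

We first treat linear actions. The estimate is that of Benoist and Kobayashi \cite{BK15}, who work over $\R$.

\begin{proposition}\label{prop:lin}
A very good representation $V$ of a reductive $F$-group $\bG$ has the $L^2$-property.
\end{proposition}

\begin{proof}
We may assume that $\bG$ is connected. Let $A$ be the group of $F$-points of a maximal split torus, and define $\ft$ using a maximal torus that contains it. There is a proper homomorphism $\log\colon A\to\ft$ such that $|\xi(a)|=e^{\xi(\log a)}$ for all characters $\xi$. Here $|\cdot|$ is the normalized absolute value of $F$.

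By the Cartan decomposition, $G=CAC$ for a compact set $C$. In these coordinates the Haar measure is bounded by a constant multiple of $e^{|\log a|_\fg/2}\,da$; see \cite[\S I.1]{Wal} and \cite[Ch.~I, \S5]{Hel}.

Choose a basis of $V$ consisting of eigenvectors of $A$, and a box $Q$ in these coordinates that contains the supports of $c^{\pm1}\phi$ for all $c\in C$. For $g\in CaC$ we have
$$\langle g\phi,\phi\rangle\ll|\det a|^{-1/2}\vol(aQ\cap Q)\ll\prod_\chi\min\big(|\chi(a)|^{1/2},|\chi(a)|^{-1/2}\big)=e^{-|\log a|_V/2}.$$
Thus $B_G(\phi,\phi)\ll\int_Ae^{-D(\log a)/2}\,da$. By Theorem \ref{thm:C}, $D$ is bounded below by a norm on $\ft$, so this integral converges.
\end{proof}

To pass to general varieties we need two lemmas. The first identifies $B_G$ with the inner product on the orbit space.

\begin{lemma}\label{lem:CS}
Assume that the stabilizers of $\bG$ on a dense open subset of $\bX$ are finite. Then there is a Borel function $w\ge0$ on $X$ with $\int_Gw(gx)\,dg=1$ for almost all $x$. For any such function,
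$$B_G(\phi,\psi)=\int_XO(\phi)\,O(\psi)\,w.$$
In particular, $B_G(\phi,\psi)^2\le B_G(\phi,\phi)B_G(\psi,\psi)$.
\end{lemma}

\begin{proof}
Let $C_1,C_2,\dots$ be compact subsets of $X$ that include a neighborhood basis of every point. The functions $v_n(x)=\vol\{g\in G\mid gx\in C_n\}$ are Borel and $G$-invariant. Each orbit $Gx$ is locally closed and homeomorphic to $G/G_x$. So if $G_x$ is finite, which is the case for almost all $x$, then $0<v_n(x)<\infty$ for some $n$. Let $n(x)$ be the least such $n$, and put
$$w(x)=1_{C_{n(x)}}(x)/v_{n(x)}(x).$$
Put $w(x)=0$ if there is no such $n$. This function has the required property.

Since $O(\phi)$ is invariant, Tonelli's theorem gives
$$\int_XO(\phi)O(\psi)\,w=\int_XO(\phi)\,\psi\cdot\Big(\int_Gg^{-1}w\,dg\Big)=\int_XO(\phi)\,\psi=B_G(\phi,\psi).$$
The last assertion is the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem:ind}
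Let $H\subset G$ be a closed unimodular $F$-analytic subgroup acting on an $F$-analytic manifold $S$. The action of $G$ on $G\times_HS$ has the $L^2$-property if and only if the action of $H$ on $S$ has it.
\end{lemma}

\begin{proof}
Half-densities on $G\times_HS$ are the same as maps $\Psi$ from $G$ to half-densities on $S$ with $\Psi(gh)=h^{-1}\Psi(g)$. Their inner product is $\int_{G/H}\langle\Psi(g),\Psi'(g)\rangle\,dg$.

Let $f\ge0$ be a function on $G$ and $u\ge0$ a half-density on $S$, both continuous with compact support. Put
$$\Psi_{f,u}(g)=\int_Hf(gh)\,hu\,dh.$$
This half-density is continuous and compactly supported. It is positive at the class of $(g,s)$ whenever $f(g)$ and $u(s)$ are positive. So every continuous compactly supported half-density is bounded by one of this form.

Unfolding gives $\langle\Psi,\Psi_{f,u}\rangle=\int_Gf(g)\langle\Psi(g),u\rangle\,dg$. Take $\Psi=g_0\Psi_{f,u}$ and integrate over $g_0\in G$. We obtain
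$$B_G(\Psi_{f,u},\Psi_{f,u})=\Big(\int_Gf\Big)^2B_H(u,u),$$
which proves both implications.
\end{proof}

We also use the following facts from invariant theory.

\begin{theorem}\label{thm:slice}
Let a connected reductive $F$-group $\bG$ act on a smooth affine $F$-variety $\bX$.
\begin{enumerate}
\item\label{s:1} The closure of every $G$-orbit in $X$ contains a point whose $\bG$-orbit is Zariski closed.
\end{enumerate}
Let $x\in X$ be such a point, $\bH$ its stabilizer, and $N$ the normal space to $\bG x$ at $x$.
\begin{enumerate}
\setcounter{enumi}{1}
\item\label{s:2} The group $\bH$ is reductive. Over $\bar F$ there is an $\bH$-stable locally closed subvariety $\mathbf S\ni x$ such that $\bG\times_\bH\mathbf S\to\bX$ is \'etale, together with an $\bH$-equivariant \'etale map $\mathbf S\to N$ that sends $x$ to $0$.
\item\label{s:3} The orbit $Gx$ has a $G$-stable open neighborhood in $X$ that is equivariantly and analytically isomorphic to $G\times_HS$, where $H=\bH(F)$ and $S$ is an $H$-stable open subset of $N(F)$.
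\end{enumerate}
\end{theorem}

Statement \eqref{s:1} is the rational Hilbert--Mumford theorem \cite[\S4]{Kem}. Statement \eqref{s:2} is Luna's slice theorem \cite{Lun}, and \eqref{s:3} is its analytic version \cite[\S2.3]{AG}.

\begin{proof}[Proof of Theorem \ref{thm:A}]
We may assume that $\bG$ is connected.

\smallskip\noindent\emph{Step 1. Reduction to a slice.}
A very good action has finite generic stabilizers. By Lemma \ref{lem:CS} and a partition of unity, it suffices to cover $X$ by $G$-stable open sets that have the $L^2$-property. In particular we may assume that $\bX$ is affine. By Theorem \ref{thm:slice}\eqref{s:1}, the neighborhoods of Theorem \ref{thm:slice}\eqref{s:3} cover $X$. By Lemma \ref{lem:ind}, it remains to show that each of the representations $N$ of $\bH$ has the $L^2$-property.

\smallskip\noindent\emph{Step 2. The slice is very good.}
Equivariant \'etale maps preserve codimensions and dimensions of stabilizers. So, by Theorem \ref{thm:slice}\eqref{s:2}, the action of $\bH$ on $\mathbf S$ is very good, and hence so is its action on a Zariski open neighborhood of $0$ in $N$. The sets $\{v\in N\mid\dim\bH_v=d\}$ are stable under scaling, so all their irreducible components meet this neighborhood. Thus $N$ is very good, and Proposition \ref{prop:lin} applies.
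\end{proof}

\appendix

\section{Exceptional groups}\label{app:exc}

In this appendix we prove the case of Theorem \ref{thm:C} that starts the induction in \S\ref{sec:ineq}. The notation is that of \S\ref{sec:prel}.

\begin{proposition}\label{prop:exc}
Let $G$ be semisimple, with all simple factors large exceptional, and let $V$ be very good. Then $D$ is positive on $\ft$.
\end{proposition}

Suppose first that $G$ is simple of rank $n$. Identify $\ft$ with $\ft^*$ by the invariant inner product for which long roots have squared length $2$. Let $l$ be the least squared length of a non-zero element of the weight lattice. We use the following table, whose entries can be read off from \cite{Bou}. The number $m_0$ is defined by the table. The column ``orbits'' lists all sizes less than $m_0$ of $W$-orbits of non-zero weights.
$$
\begin{array}{c|c|c|c|c|c|c|c}
 &\dim G&|\Phi|&l&m_0&\text{orbits}&\frac{3(n+2)}{5n}\,l\,m_0^2&2|\Phi|^2\\[2pt]\hline
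F_4&52&48&1&72&24&4665.6&4608\\
E_6&78&72&4/3&99&27,\ 72&10454.4&10368\\
E_7&133&126&3/2&168&56,\ 126&32659.2&31752\\
E_8&248&240&2&480&240&345600&115200
\end{array}
$$

\begin{lemma}\label{lem:m0}
A very good representation of a large exceptional simple group has at least $m_0$ non-zero weights.
\end{lemma}

\begin{proof}
Let $m$ be the number of non-zero weights. Lemma \ref{lem:vg}\eqref{vg:3} with $Y=T$ gives $m>\dim G$. Since $m$ is a sum of orbit sizes, the table leaves only one possibility with $m<m_0$: type $E_6$, with three orbits of size $27$.

These orbits are those of the positive multiples of the minuscule weights $\omega_1$ and $\omega_6$. The representation with highest weight $j\omega_1$, $j\ge2$, also has the weight $(j-2)\omega_1+\omega_3$, whose orbit is larger. The same argument applies to $\omega_6$. So the non-trivial part of $V$ consists of three minuscule representations. A root vector has rank $6$ on each of them and rank $22$ on $\fg$. Since $18<22$, this contradicts Lemma \ref{lem:vg}\eqref{vg:2}.
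\end{proof}

\begin{lemma}\label{lem:crude}
Let $U$ be a non-trivial representation of a large exceptional simple group. Then $|\lambda|_\fg\le\frac{16}3|\lambda|_U$ for all $\lambda\in\ft$.
\end{lemma}

\begin{proof}
Every non-zero $W$-orbit of weights has at least $\frac38|\Phi|$ elements. So for every weight $\chi$ of $U$, the average of $|\chi(w\lambda)|$ over $w\in W$ is at most $8|\lambda|_U/(3|\Phi|)$. Every root $\alpha$ is a difference of two weights of $U$, so the average of $|\alpha(w\lambda)|$ is at most twice this number. Now sum over $\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exc}]
$ $

\noindent\emph{Step 1. The case of a simple group.}
Suppose that $D$ is not positive. By Lemma \ref{lem:sym} and Corollary \ref{cor:three}, $D\le0$ on a $3$-dimensional subspace $\fy\subset\ft$. Let $P$ be the orthogonal projection onto $\fy$. Integrating $D$ over the unit sphere of $\fy$ gives
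\begin{equation}\label{eq:avg}
\sum_\chi\|P\chi\|\le\sum_\alpha\|P\alpha\|.
\end{equation}
Let $M_j(x)$ be the average of $\|Pwx\|^j$ over $w\in W$. The functions $M_2$ and $M_4$ are $W$-invariant polynomials. For the four types at hand, the only basic invariant of degree at most $4$ is $\|x\|^2$. So $M_2$ and $M_4$ are multiples of $\|x\|^2$ and $\|x\|^4$, and integration over the unit sphere of $\ft$ determines the constants:
$$M_2(x)=\frac3n\|x\|^2,\qquad M_4(x)=\frac{15}{n(n+2)}\|x\|^4.$$
H\"older's inequality gives $M_2^3\le M_1^2M_4$ and $M_1^2\le M_2$. That is,
$$\sqrt{\frac{3(n+2)}{5n}}\cdot\sqrt{\frac3n}\,\|x\|\le M_1(x)\le\sqrt{\frac3n}\,\|x\|.$$
By $W$-invariance, the two sides of \eqref{eq:avg} equal $\sum_\chi M_1(\chi)$ and $\sum_\alpha M_1(\alpha)$. Using Lemma \ref{lem:m0} we obtain
$$\frac{3(n+2)}{5n}\,l\,m_0^2\le2|\Phi|^2.$$
This contradicts the table.

\smallskip\noindent\emph{Step 2. The general case.}
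After an isogeny, $G=\prod_iG_i$ with $G_i$ simple. Write $\lambda=\sum_i\lambda_i$ accordingly. Let $U=\bigotimes_iU_i$ be an irreducible summand of $V$, and let $s$ be the number of non-trivial factors $U_i$. Call $U$ \emph{mixed} if $s\ge2$.

The vector $\lambda_i$ is the average of $\lambda$ over the Weyl groups of the other factors, so $|\lambda|_U\ge|\lambda_i|_U$. Every non-trivial $U_j$ has dimension at least $26$, so $|\lambda_i|_U\ge26^{s-1}|\lambda_i|_{U_i}$. Averaging over the $s$ non-trivial factors, we get for mixed $U$
$$|\lambda|_U\ge\frac{26^{s-1}}s\sum_i|\lambda_i|_{U_i}\ge13\sum_i|\lambda_i|_{U_i}.$$
If $U$ is not mixed, then $|\lambda|_U=\sum_i|\lambda_i|_{U_i}$.

Let $V_i$ be the representation of $G_i$ obtained by taking $13$ copies of $U_i$ for each mixed summand $U$, and one copy for each of the other summands. Then
$$D(\lambda)\ge\sum_i\big(|\lambda_i|_{V_i}-|\lambda_i|_{\fg_i}\big).$$
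We claim that the $i$-th term is positive when $\lambda_i\ne0$. If $G_i$ acts non-trivially on some mixed summand, this follows from Lemma \ref{lem:crude}. Otherwise $V_i$ agrees with $V|_{G_i}$ up to trivial summands. It is then very good, and Step 1 applies.
\end{proof}

\section{A very good action without the $L^2$-property}\label{app:ex}

Let $F$ be non-Archimedean, with ring of integers $\mathcal O$ and residue field of size $q$. The following statement implies Theorem \ref{thm:B}. It also shows that no strengthening of the codimension bound can replace the assumption of Theorem \ref{thm:A}.

\begin{proposition}
For every $m\ge2$ there is a smooth quasi-affine $\SL_2$-variety over $F$, without the $L^2$-property, whose stabilizers are one-dimensional on a closed subset of codimension $m$ and trivial outside it.
\end{proposition}

\begin{proof}
Let $\mathbb G_a$ act on $\mathbf S=\mathbb A^m\times\mathbb A^m$ by
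$$s\cdot(y,z)=(y,\ z_1+sy_1^m,\dots,z_m+sy_m^m).$$
The stabilizer is $\mathbb G_a$ when $y=0$ and is trivial otherwise. Let $u$ be the characteristic function of $\mathcal O^{2m}$ multiplied by $|dy\,dz|^{1/2}$, and put $\|y\|=\max_i|y_i|$. Then $\langle su,u\rangle$ is the volume of $\{y\in\mathcal O^m\mid|s|\cdot\|y\|^m\le1\}$. Hence
$$\int_F\langle su,u\rangle\,ds=\int_{\mathcal O^m}\|y\|^{-m}\,dy=\sum_{j\ge0}(1-q^{-m})=\infty.$$

Embed $\mathbb G_a$ in $\SL_2$ as a root subgroup, and put $\bX=\SL_2\times_{\mathbb G_a}\mathbf S$. This variety is smooth. It is affine over $\SL_2/\mathbb G_a=\mathbb A^2\setminus\{0\}$, hence quasi-affine, and its stabilizers are as stated. We have $\bX(F)=\SL_2(F)\times_F\mathbf S(F)$. By Lemma \ref{lem:ind}, this action does not have the $L^2$-property.
\end{proof}

\end{document}
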